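\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{assumption}[prop]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{definition}[prop]{Definition}
\newtheorem{notation}[prop]{Notation}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\real{\mathbb{R}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}
\def\op{\mathrm{op}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title{The Malliavin-Stein method for Hawkes networks\\ in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\allowdisplaybreaks

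\begin{abstract}
\noindent
We prove normal approximation bounds with optimal dependence on the number of nodes for nonlinear Hawkes networks with finite memory and with rates bounded above and below. When $d$ nodes are observed during a time $T$, the vector of counts is within relative entropy $O(d/T)$ of a rounded Gaussian vector. It can also be coupled with a Gaussian vector so that the error is bounded in every direction, whatever the value of $d$. The interactions are subject to an operator norm condition, which allows signed weights of order $d^{-1/2}$, far outside the Br\'emaud-Massouli\'e stability region. The proof rests on an integration by parts formula that does not use the Poisson embedding. Exponential and Erlang kernels are covered at the price of a logarithm.
\end{abstract}

\section{Introduction}

Hawkes processes \cite{Hawkes} describe events that trigger or inhibit later events. In neuroscience, finance and insurance, these events come from many interacting sources. One then considers a network of counting processes $H^1,\dots,H^d$ with intensities
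\begin{equation}
\label{eq:Hawkes}
\lambda^k_t=\phi_k\Big(\nu_k(t)+\sum_{j=1}^d\int_{(0,t)}h_{kj}(t-r)\,dH^j_r\Big),
\end{equation}
where the $\phi_k$ are $\Lambda$-Lipschitz. The usual stability condition, due to Br\'emaud and Massouli\'e \cite{BM}, is
\begin{equation}
\label{eq:BM}
\text{the spectral radius of }\big(\Lambda\|h_{kj}\|_1\big)_{k,j}\text{ is less than }1.
\end{equation}
Under this condition, for constant baselines and \emph{fixed} $d$, the vector $(H_T-\E H_T)/\sqrt T$ is asymptotically Gaussian. This was proved in \cite{Bacry} for linear networks and recently in \cite{ChengWang} for nonlinear ones.

\medskip\noindent
Hillairet, Huang, Khabou and R\'eveillac \cite{HHKR} obtained the first rate in such a limit theorem. They combined the Malliavin-Stein method \cite{NP,PSTU} with the Poisson embedding, used earlier in \cite{Torrisi}, and found the Wasserstein rate $T^{-1/2}$ for one linear process with an exponential or Erlang kernel. Their approach has since been extended to general kernels \cite{KPR}, to linear multivariate processes in a smooth distance \cite{Khabou}, and to one nonlinear process \cite{CMR,Massat}. All these results concern a fixed dimension, while limit theorems for large networks, such as \cite{DFH}, rely on a special structure like mean-field interaction.

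\medskip\noindent
Two questions remain. First, \emph{how large may $d$ be, compared with $T$, for the whole vector of counts to be approximately Gaussian?} Second, \emph{what happens when excitation and inhibition cancel?} In the standard scaling of random neural networks \cite{SCS}, the weights have random signs and size $d^{-1/2}$. The spectral radius in \eqref{eq:BM} is then of order $\sqrt d$. The branching process that dominates the Malliavin derivative in the Poisson embedding is supercritical, and the estimates of the above papers are no longer available.

\medskip\noindent
In this paper we answer both questions for networks with finite memory and rates in $[m,M]$, $m>0$. We replace \eqref{eq:BM} with a condition on the operator norm of the \emph{signed} matrix of interactions (Assumption \ref{ass:op}). Let $G$ be a Gaussian vector with the mean and covariance of $H_T$, and let $[G]$ be the nearest point of $\mathbb Z^d$. We prove that, for $T\ge T_0$ and for a suitable coupling,
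\begin{equation}
\label{eq:intro}
\Ent\big(H_T\,\big|\,[G]\big)\le C\,\frac dT,\qquad\qquad
\E\big[(\theta\cdot(H_T-G))^2\big]\le C|\theta|^2\quad\text{for all }\theta\in\real^d,
\end{equation}
where $\Ent$ is the relative entropy and $C,T_0$ do not depend on $d$. Hence the probabilities of \emph{all} events are uniformly approximated by Gaussian ones as soon as $d=o(T)$, and this threshold cannot be improved. The $2$-Wasserstein distance between $H_T/\sqrt T$ and $G/\sqrt T$ is of exact order $\sqrt{d/T}$. Every linear statistic also satisfies a Berry-Ess\'een bound $C/\sqrt T$ in the Kolmogorov distance, with no relation between $d$ and $T$. The same results hold jointly over many time bins (Theorem \ref{th:main}). We are not aware of an earlier bound for Hawkes processes with the optimal dependence on $d$, or of one that is uniform over networks with signed weights of order $d^{-1/2}$.

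\medskip\noindent
Our Malliavin derivative adds one point to the network and leaves all other points unchanged. The influence of the new point is recorded by a likelihood ratio, and it propagates through a \emph{linear} Volterra equation, in which signs can cancel. This produces a discrete Stein kernel whose fluctuations are dimension-free. We then follow the heat flow. At each noise level, part of the kernel is integrated by parts a second time, against the later points of the network. This is what avoids a factor $\log T$ in \eqref{eq:intro}.

\medskip\noindent
Several ideas come from earlier work. Integration by parts against the Papangelou intensity, which is $\lambda_xL_x$ in our notation, is classical. It was used to derive Clark-Ocone formulas and Poincar\'e inequalities in \cite{FPT}. Our covariance formula is a causal analogue of the Helffer-Sj\"ostrand representation \cite{HS}. The passage from Stein kernels to entropy and transport along the heat flow follows \cite{OV,LNP,Bonis}. For sums of \emph{independent} vectors satisfying a Poincar\'e inequality, bounds comparable to \eqref{eq:intro} are in \cite{CFP}; see also \cite{DWX}. For lattice vectors, total variation bounds are given in \cite{BLX}. They also use the smoothness of the law under unit shifts, and involve a logarithm and a higher power of the dimension.

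\medskip\noindent
Section \ref{sec:prelim} develops the Malliavin calculus and recalls what we need about the heat flow. The general result is proved in Section \ref{sec:general}. It is applied to Hawkes networks in Section \ref{sec:Hawkes}, where we also prove optimality. Technical lemmata are collected in the Appendix (Section \ref{sec:app}).

\section{Notations and preliminaries}
\label{sec:prelim}

We write $|\cdot|$ for the Euclidean norm and $\|V\|_2=(\E|V|^2)^{1/2}$ for a random variable or vector $V$.

\subsection{Elements of stochastic analysis for counting processes}

Fix $d\ge1$ and $T>0$. Let $E=(0,T]\times\{1,\dots,d\}$, endowed with the product $dx$ of the Lebesgue and counting measures, and let $t_x$ be the time coordinate of $x\in E$. Let $\Omega$ be the set of finite subsets of $E$ whose points have distinct times, and let $H$ be the canonical point process. We consider a measurable intensity $(x,\omega)\mapsto\lambda_x(\omega)$.

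\begin{assumption}
\label{ass:memory}
There are $0<m\le M$ and $A\ge0$ such that $m\le\lambda\le M$, and such that $\lambda_x(\omega)$ depends only on the points of $\omega$ with times in $[t_x-A,t_x)$.
\end{assumption}

\noindent
No stationarity is assumed, so a deterministic initial history can be absorbed in $\lambda$. The law $\P$ of the process with intensity $\lambda$ has density
\begin{equation}
\label{eq:density}
p(\omega)=\prod_{y\in\omega}\lambda_y(\omega)\,\exp\Big(\int_E(1-\lambda_y(\omega))\,dy\Big)
\end{equation}
with respect to the law of the Poisson process with intensity $dx$. Let $\F_t$ and $\G_t$ be the completed $\sigma$-fields generated by the points with times at most $t$, respectively at least $t$. Finite memory gives the Markov property:
\begin{equation}
\label{eq:Markov}
\text{if $V$ is integrable and $\G_{t-A}$-measurable, then so is $\E[V\mid\F_t]$.}
\end{equation}

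\begin{definition}[Malliavin derivative and divergence]
For a functional $V$ and $x\in E$, set $D_xV(\omega)=V(\omega\cup\{x\})-V(\omega)$. Let $\mathcal P$ be the Hilbert space of predictable processes $w=(w_x)_{x\in E}$, with the norm
$$\|w\|^2=\int_0^T\|w_t\|_2^2\,dt,\qquad w_t=(w_{(t,j)})_{j\le d}\in\real^d.$$
For $w\in\mathcal P$, set
$$\delta(w)=\int_E\frac{w_x}{\lambda_x}\,\big(H(dx)-\lambda_x\,dx\big).$$
\end{definition}

\noindent
We have $\E[\delta(w)\delta(w')]=\E\int_Ew_xw'_x\lambda_x^{-1}dx$, and therefore
\begin{equation}
\label{eq:iso}
M^{-1}\|w\|^2\le\|\delta(w)\|_2^2\le m^{-1}\|w\|^2 .
\end{equation}
By the martingale representation theorem \cite{Bremaud}, every $F\in L^2(\P)$ can be written as $F=\E F+\delta(w^F)$ for a unique $w^F\in\mathcal P$. If $F$ is $\F_t$-measurable, then $w^F$ vanishes after time $t$.

\begin{assumption}
\label{ass:op}
There are a measurable function $a\ge0$ and constants $\kappa\ge0$, $\gamma>0$, $\rho<1$ such that, for all configurations, all $t<s$ and all $x$,
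$$\Big\|\big(D_{(t,j)}\lambda_{(s,k)}\big)_{k,j}\Big\|_{\op}\le a(s-t),\qquad\int_E\frac{(D_x\lambda_y)^2}{\lambda_y}\,dy\le\kappa,\qquad e^{\kappa/2}\int_0^\infty e^{\gamma r}a(r)\,dr\le\rho.$$
\end{assumption}

\noindent
Both assumptions are in force unless stated otherwise. \emph{The letter $C$ denotes positive constants that depend only on $m,M,\rho,\gamma$} and may change from line to line.

\subsection{Malliavin analysis of the network}

For $x\in E$, the likelihood ratio of the dynamics with and without the point $x$ is
$$L_x(s)=\prod_{y\in H,\ t_y<s}\Big(1+\frac{D_x\lambda_y}{\lambda_y}\Big)\exp\Big(-\int_{t_y<s}D_x\lambda_y\,dy\Big),\qquad L_x=L_x(\infty).$$
Since $D_x\lambda_y=0$ unless $t_x<t_y\le t_x+A$, these variables are measurable with respect to both $\F_{t_x+A}$ and $\G_{t_x-A}$. The process $L_x(\cdot)$ is the left-continuous version of the stochastic exponential of $\int(D_x\lambda_y/\lambda_y)(H(dy)-\lambda_ydy)$. The predictable bracket of this martingale is continuous and at most $\kappa$. By It\^o's formula, the square of the stochastic exponential, divided by the exponential of the bracket, is a nonnegative local martingale. It follows that
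\begin{equation}
\label{eq:L}
\E[L_x(s)^2\mid\F_{t_x}]\le e^\kappa,\qquad\E[L_x\mid\F_{t_x}]=1,\qquad L_x-1=\delta\big(y\mapsto L_x(t_y)D_x\lambda_y\big).
\end{equation}
We define an operator $K$ on $\mathcal P$ and its adjoint by
$$(Kw)_y=\int_Ew_x\,L_x(t_y)\,D_x\lambda_y\,dx,\qquad (K^*w)_x=\E\Big[\int_EL_x(t_y)\,D_x\lambda_y\,w_y\,dy\ \Big|\ \F_{t_x}\Big].$$

\begin{lemma}
\label{lem:K}
We have $\|K\|\le\rho$. Moreover, there is a measure $\Psi$ on $[0,\infty)$, of mass at most $(1-\rho)^{-1}$, such that for $w\in\mathcal P$ (extended by zero) and almost every $t$,
\begin{equation}
\label{eq:resolvent}
\big\|((I-K)^{-1}w)_t\big\|_2\le\int e^{-\gamma r}\|w_{t-r}\|_2\,\Psi(dr),\qquad
\big\|((I-K^*)^{-1}w)_t\big\|_2\le\int\|w_{t+r}\|_2\,\Psi(dr).
\end{equation}
\end{lemma}

\begin{proof}
Let $J_{s,t}$ be the matrix in Assumption \ref{ass:op}. Then $(Kw)_s=\int_0^sJ_{s,t}\,z_{s,t}\,dt$, where $z_{s,t}$ has coordinates $w_{(t,j)}L_{(t,j)}(s)$. By \eqref{eq:L}, $\|z_{s,t}\|_2\le e^{\kappa/2}\|w_t\|_2$. For the adjoint, the conditional Cauchy-Schwarz inequality gives
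$$\sum_j\E\Big[\E\big[L_{(t,j)}(s)\,(J_{s,t}^\top w_s)_j\mid\F_t\big]^2\Big]\le e^\kappa\,\E|J_{s,t}^\top w_s|^2 .$$
By Minkowski's inequality, with $\tilde a=e^{\kappa/2}a$,
$$\|(Kw)_t\|_2\le\int_0^\infty\tilde a(r)\|w_{t-r}\|_2\,dr,\qquad\|(K^*w)_t\|_2\le\int_0^\infty\tilde a(r)\|w_{t+r}\|_2\,dr.$$
Young's inequality yields $\|K\|\le\rho$. Summing the Neumann series gives \eqref{eq:resolvent}, with $\Psi$ the sum of the convolution powers of $e^{\gamma r}\tilde a(r)dr$, including the Dirac mass at $0$.
\end{proof}

\begin{theorem}[Integration by parts]
\label{th:IBP}
Let $V\in L^2(\P)$ be such that $DV$ is bounded. For every $w\in\mathcal P$,
\begin{align}
\int_Ew_x(L_x-1)\,dx&=\delta(Kw),\label{eq:Fubini}\\
\E\Big[\int_Ew_xL_x\,D_xV\,dx\Big]&=\E\big[V\,\delta((I-K)w)\big].\label{eq:IBP}
\end{align}
Consequently, for every $F\in L^2(\P)$,
\begin{equation}
\label{eq:cov}
\Cov(F,V)=\E\Big[\int_Ev_xL_x\,D_xV\,dx\Big],\qquad v=(I-K)^{-1}w^F.
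\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:iso}, \eqref{eq:L} and Lemma \ref{lem:K}, both sides of each identity are continuous in $w$ (in $L^1(\P)$ for the first one). So we may take $w$ bounded. Then \eqref{eq:Fubini} follows from the last identity in \eqref{eq:L} and Fubini's theorem, applied pathwise.

By \eqref{eq:density}, $p(\omega\cup\{x\})=\lambda_xL_x\,p(\omega)$. The predictable ratio $w_x/\lambda_x$ does not change when $x$ is added. The Mecke formula for the Poisson process \cite[Theorem 4.1]{LP} therefore gives
$$\E\Big[V\sum_{x\in H}\frac{w_x}{\lambda_x}\Big]=\E\Big[\int_Ew_xL_x\,(V+D_xV)\,dx\Big].$$
Subtracting $\E[V\int_Ew_xdx]$ and using \eqref{eq:Fubini}, we obtain \eqref{eq:IBP}. The choice $w=v$ gives \eqref{eq:cov}.
\end{proof}

\begin{remark}
In \cite{HHKR}, the derivative of the number of points is the size of a whole cascade. Here it equals $1$, and the cascade is replaced by the resolvent $(I-K)^{-1}$. Only the matrix $(D_x\lambda_y)$ enters the estimates, and we never take the absolute values of its entries.
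\end{remark}

\subsection{Elements on Stein's method and the heat flow}
\label{sec:heat}

Let $N$ be a $\mathbb Z^n$-valued vector with mean $\mu$ and invertible covariance $\Sigma$, and let $G\sim\mathcal N(\mu,\Sigma)$. Let $U$ be uniform on $[0,1]^n$ and $Z$ be standard Gaussian, with $N,U,Z$ independent. Put $\bar U=U-\E U$ and
$$Y_s=N-\mu+\bar U+\sqrt s\,Z,\qquad\zeta_s=-(\partial\log p_s)(Y_s),\qquad R_s=Y_s-(\Sigma+s)\zeta_s,$$
where $p_s$ is the density of $Y_s$ and $\partial$ is the gradient. Since $\E[\zeta_sf(Y_s)]=\E[\partial f(Y_s)]$ for $f\in C_c^\infty$, the vector $R_s$ measures the failure of Stein's equation for the law $\mathcal N(0,\Sigma+s)$. The next lemma is a version of the arguments in \cite{OV,LNP}.

\begin{lemma}
\label{lem:heat}
\begin{itemize}
\item[(i)] $\displaystyle\Ent(N\mid[G])\le\Ent(N+\bar U\mid G)\le\frac12\int_0^\infty\|(\Sigma+s)^{-1}R_s\|_2^2\,ds$.
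\item[(ii)] There is a coupling of $Y_1$ with a standard Gaussian vector $Z'$ such that, for all $\theta\in\real^n$,
$$\big\|\theta\cdot\big((\Sigma+1)^{-1/2}Y_1-Z'\big)\big\|_2\le\frac12\int_1^\infty\big\|\theta\cdot(\Sigma+s)^{-3/2}R_s\big\|_2\,ds.$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first inequality holds because $[N+\bar U]=N$ almost surely. Let $\mathsf h$ be the differential entropy. Since $\Cov(Y_s)=\Sigma+s+\frac1{12}$,
$$\mathsf e(s):=\Ent\big(Y_s\mid\mathcal N(0,\Sigma+s)\big)=-\mathsf h(Y_s)+\tfrac12\log\det\big(2\pi e(\Sigma+s)\big)+\tfrac1{24}\tr(\Sigma+s)^{-1}.$$
De Bruijn's identity $\frac d{ds}\mathsf h(Y_s)=\frac12\|\zeta_s\|_2^2$ and the relation $\E[\zeta_sY_s^\top]=I$ give $\mathsf e'(s)=-\frac12\|(\Sigma+s)^{-1}R_s\|_2^2$. As $\mathsf h(Y_s)\ge\mathsf h(\sqrt sZ)$, we have $\mathsf e(s)\to0$ when $s\to\infty$. Finally, $\mathsf e(0)\le\liminf_{s\downarrow0}\mathsf e(s)$ by lower semicontinuity.

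(ii) The densities $p_s$ solve the continuity equation with velocity $-\frac12\partial\log p_s$, and $\|\zeta_s\|_2^2\le n/s$. By the superposition principle \cite[Theorem 8.2.1]{AGS}, on any interval $[1,s_1]$ there is an absolutely continuous process $\tilde Y$ with marginals $p_s$ that follows this velocity. The derivative of $(\Sigma+s)^{-1/2}\tilde Y_s$ has the law of $-\frac12(\Sigma+s)^{-3/2}R_s$. Minkowski's inequality thus gives the bound with $(\Sigma+s_1)^{-1/2}\tilde Y_{s_1}$ in place of $Z'$. This vector converges in law to a standard Gaussian as $s_1\to\infty$. We conclude by taking a weak limit of the couplings and using Fatou's lemma.
\end{proof}

\section{Main results}

\subsection{The general result}
\label{sec:general}

\begin{notation}
\label{not:cells}
Let $T=t_0+B\Delta$, with $t_0\ge0$, $B\in\mathbb N^*$ and $\Delta>0$, and put $t_b=t_0+b\Delta$. The \emph{cells} are the $n=dB$ sets $\alpha=(t_b,t_{b+1}]\times\{j\}$, with $0\le b<B$ and $1\le j\le d$. For an interval $S\subset(0,\Delta]$ of length $|S|$, we write $\alpha_S=(t_b+S)\times\{j\}$.

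The vector of counts $N=(H(\alpha))_\alpha$ has mean $\mu$ and covariance $\Sigma$, and $G\sim\mathcal N(\mu,\Sigma)$. We set $\nabla_\alpha f=f(\cdot+e_\alpha)-f$. For $\theta\in\real^n$, $\hat\theta$ is the function on $E$ that equals $\theta_\alpha$ on the cell $\alpha$ and $0$ outside the cells.
\end{notation}

\noindent
The choice $t_0=0$, $B=1$ gives $N=H_T$, $n=d$ and $\Delta=T$, which is the setting of \eqref{eq:intro}.

\begin{theorem}
\label{th:main}
Let Assumptions \ref{ass:memory} and \ref{ass:op} hold, and let $\Delta\ge16(1+A)^2$. Then $C^{-1}\Delta I\le\Sigma\le C\Delta I$, and:
\begin{itemize}
\item[(i)] $\Ent(N\mid[G])\le C(1+A)\,n/\Delta$. In particular, $d_{TV}(N,[G])\le C\sqrt{(1+A)\,n/\Delta}$.
\item[(ii)] There is a coupling of $N$ and $G$ such that, simultaneously for all $\theta\in\real^n$,
$$\E\big[(\theta\cdot(N-G))^2\big]\le C(1+A)|\theta|^2.$$
\item[(iii)] For all $\theta\in\real^n$, $\ \sup_z|\P(\theta\cdot N\le z)-\P(\theta\cdot G\le z)|\le C\sqrt{(1+A)/\Delta}$.
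\end{itemize}
\end{theorem}

\begin{proof}
We give the main steps here and postpone three estimates to Section \ref{sec:app}.

\medskip\noindent
\textbf{Step 1: a discrete Stein kernel.}
Fix $\theta$, and let $F=\theta\cdot N$ and $u=w^F/\lambda$. Then $D_xF=\hat\theta_x$. With $V=F$, identity \eqref{eq:IBP} reads $\langle w,\hat\theta\rangle=\langle(I-K)w,u\rangle$ for all $w\in\mathcal P$. Hence
\begin{equation}
\label{eq:uv}
u=(I-K^*)^{-1}\hat\theta,\qquad\text{and we set}\quad v=(I-K)^{-1}(\lambda u).
\end{equation}
Since $\theta\cdot\Sigma\theta=\E\int\lambda u^2dx$ and $\|\hat\theta\|^2=\Delta|\theta|^2$, we get
$$\frac{m\Delta}{(1+\rho)^2}\,I\le\Sigma\le\frac{M\Delta}{(1-\rho)^2}\,I.$$
Define $\tau^S_\alpha=\int_{\alpha_S}v_xL_x\,dx$ and $\tau=\tau^{(0,\Delta]}$. We apply \eqref{eq:cov} with $V=f(N)$, for bounded $f$, and then with $V=N_\alpha$. This gives
\begin{equation}
\label{eq:Stein}
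\E[\theta\cdot(N-\mu)f(N)]=\E[\tau\cdot\nabla f(N)],\qquad\E\tau=\Sigma\theta.
\end{equation}
The key estimate, proved in Lemma \ref{lem:var}, is
\begin{equation}
\label{eq:var}
\|\tau^S-\E\tau^S\|_2^2\le C(1+A)\,|S|\,|\theta|^2.
\end{equation}
We shall also use the variables
$$\bar L^S_\alpha=\frac1{|S|}\int_{\alpha_S}L_x\,dx,\qquad\xi^S_\alpha=\frac1{|S|}\,\delta\big((I-K)\1_{\alpha_S}\big).$$
By Theorem \ref{th:IBP} and \eqref{eq:iso}, for bounded $f$,
\begin{equation}
\label{eq:xi}
\E[\bar L_\alpha^S\,\nabla_\alpha f(N)]=\E[\xi^S_\alpha f(N)],\qquad\|\xi^S_\alpha\|_2+\|\bar L^S_\alpha-1\|_2\le C|S|^{-1/2}.
\end{equation}

\medskip\noindent
\textbf{Step 2: the bound on $R_s$ for $s\ge1$.}
We use the notation of Section \ref{sec:heat}, with $U,Z$ independent of $H$. We claim that
\begin{equation}
\label{eq:R}
\|\theta\cdot R_s\|_2\le C\sqrt{1+A}\;|\theta|\,\Big(1+\Big(\frac\Delta s\Big)^{1/4}+\frac{\sqrt\Delta}s\Big),\qquad s\ge1.
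\end{equation}
Write $Y=Y_s$ and $\eta=U+\sqrt sZ$. Let $g$ be the density of $\mathcal N(0,s)$, so that each $\eta_\alpha$ has density $q=g*\1_{[0,1]}$. Fix $f\in C_c^\infty(\real^n)$ with $\|f(Y)\|_2\le1$. For an $\F_T$-measurable random vector $c$ and a function $\chi$ on $\real$, put
\begin{equation}
\label{eq:Q}
Q(c,\chi)=\sum_\alpha\E\Big[c_\alpha\,\frac{\chi(\eta_\alpha)}{q(\eta_\alpha)}\,\nabla_\alpha f(Y)\Big],\qquad\nabla^*\chi=\chi(\cdot-1)-\chi.
\end{equation}
Integrating over $U_\alpha$ shows that $\E[\partial_\alpha f(Y)]=Q(e_\alpha,g)$. We combine this with \eqref{eq:Stein}, applied for fixed $\eta$, and with Gaussian integration by parts in $Z$. We obtain
\begin{equation}
\label{eq:three}
\E[\theta\cdot R_s\,f(Y)]=Q(\tau-\E\tau,q)+Q(\Sigma\theta,q-g)+\E[\theta\cdot\bar U\,f(Y)].
\end{equation}
The last term is at most $|\theta|$ in absolute value.

For the second term, write $q-g=\frac12\nabla^*g+\chi_0$. Lemma \ref{lem:smooth}(iii) gives $|Q(\Sigma\theta,\nabla^*g)|\le C|\theta|$. Lemma \ref{lem:smooth}(ii) with $\ell=\Delta$, together with \eqref{eq:norms}, gives $|Q(\Sigma\theta,\chi_0)|\le C|\theta|\sqrt\Delta/s$.

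We turn to the first term. If $s\ge\Delta$, it is at most $C\sqrt{1+A}\,|\theta|$ in absolute value, by Lemma \ref{lem:smooth}(i), \eqref{eq:norms} and \eqref{eq:var}. If $1\le s\le\Delta$, choose
$$\ell=\tfrac14\sqrt{\Delta s}\in[1+A,\Delta/4],\qquad S_1=(0,\Delta-2\ell],\qquad S_2=(\Delta-2\ell,\Delta].$$
As $v$ is predictable and $L_x$ is $\F_{t_x+A}$-measurable, $\tau_\alpha^{S_1}$ is known at time $\ell$ before the end of the cell $\alpha$. We may thus apply Lemma \ref{lem:smooth}(ii) to $\tau^{S_1}-\E\tau^{S_1}$, and we apply Lemma \ref{lem:smooth}(i) to $\tau^{S_2}-\E\tau^{S_2}$. By \eqref{eq:var},
$$|Q(\tau-\E\tau,q)|\le C\sqrt{1+A}\,|\theta|\Big(\sqrt{\frac\Delta\ell}+\sqrt{\frac\ell s}\Big)\le C\sqrt{1+A}\,|\theta|\Big(\frac\Delta s\Big)^{1/4}.$$
Since $\theta\cdot R_s$ is a square-integrable function of $Y$, taking the supremum over $f$ proves \eqref{eq:R}.

\medskip\noindent
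\textbf{Step 3: proof of (i).}
For $s\le1$, Lemma \ref{lem:Fisher} gives
$$\|(\Sigma+s)^{-1}R_s\|_2^2\le2\|(\Sigma+s)^{-1}Y_s\|_2^2+2\|\zeta_s\|_2^2\le\frac{Cn}{\Delta\sqrt s}.$$
For $s\ge1$, we apply \eqref{eq:R} to each of the $n$ vectors $\theta=(\Sigma+s)^{-1}e_\alpha$. Lemma \ref{lem:heat}(i) then yields
$$\Ent(N+\bar U\mid G)\le\frac{Cn}\Delta+C(1+A)\,n\int_1^\infty\frac{1+\sqrt{\Delta/s}+\Delta/s^2}{(\Delta+s)^2}\,ds\le\frac{C(1+A)\,n}\Delta.$$
The total variation bound follows from Pinsker's inequality.

\medskip\noindent
\textbf{Step 4: proof of (ii).}
Glue the coupling of Lemma \ref{lem:heat}(ii) to the pair $(N,Y_1)$, and set $G=\mu+\Sigma^{1/2}Z'$. Then
$$N-G=(N-\mu-Y_1)+\big(I-\Sigma^{1/2}(\Sigma+1)^{-1/2}\big)Y_1+\Sigma^{1/2}\big((\Sigma+1)^{-1/2}Y_1-Z'\big).$$
The first term is centered with covariance $\frac{13}{12}I$. In the second one, the matrix has norm at most $C/\Delta$, while $\Cov(Y_1)\le C\Delta I$. By \eqref{eq:R}, the $L^2$ norm of the third term in the direction $\theta$ is at most
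$$C\sqrt{1+A}\,|\theta|\int_1^\infty\frac{\sqrt\Delta}{(\Delta+s)^{3/2}}\Big(1+\Big(\frac\Delta s\Big)^{1/4}+\frac{\sqrt\Delta}s\Big)ds\le C\sqrt{1+A}\,|\theta|.$$

\medskip\noindent
\textbf{Step 5: proof of (iii).}
We may assume that $W=\theta\cdot(N-\mu)$ has variance $1$, so that $\eps:=|\theta|\le C\Delta^{-1/2}$. Let $\Phi$ be the standard normal distribution function, and let $f$ be the bounded solution of $f'(r)-rf(r)=\1_{r\le z}-\Phi(z)$. Then $|f|\le1$ and $|f'|\le1$ \cite[Lemma 2.3]{CGS}. The equation gives
$$|f'(W+r)-f'(W)|\le\eps(|W|+1)+\1_{|W-z|\le\eps}\qquad\text{for }|r|\le\eps.$$
By \eqref{eq:Stein}, $\E[Wf(W)]=\sum_\alpha\E[\tau_\alpha(f(W+\theta_\alpha)-f(W))]$. Replacing $\tau$ by $\Sigma\theta$ costs at most $\eps\|\tau-\E\tau\|_2\le C\sqrt{(1+A)/\Delta}$. Moreover, $\sum_\alpha(\Sigma\theta)_\alpha\theta_\alpha=1$ and $\sum_\alpha|(\Sigma\theta)_\alpha\theta_\alpha|\le C$. Therefore
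$$|\P(W\le z)-\Phi(z)|\le C\sqrt{(1+A)/\Delta}+C\,\P(|W-z|\le\eps).$$
To bound the last probability, let $\psi(r)$ be $r-z$ truncated to $[-2\eps,2\eps]$. Apply \eqref{eq:IBP} with $w=\hat\theta/\Delta$ and $V=\psi(W)$. As $\psi$ is nondecreasing, we get, with $S=(0,\Delta]$,
$$\E\Big[\1_{|W-z|\le\eps}\sum_\alpha\theta_\alpha^2\bar L^S_\alpha\Big]\le\sum_\alpha\E\big[\theta_\alpha\bar L^S_\alpha\big(\psi(W+\theta_\alpha)-\psi(W)\big)\big]\le\frac{C\eps^2}{\sqrt\Delta}.$$
By \eqref{eq:xi}, the left side is at least $\eps^2\big(\P(|W-z|\le\eps)-C\Delta^{-1/2}\big)$. This completes the proof.
\end{proof}

\begin{remark}
For $t_0=0$ we have $n/\Delta=dT/\Delta^2$. With $A$ fixed, the whole binned record is thus close in total variation to a rounded Gaussian time series when $\Delta\gg\sqrt{dT}$. Step 3 bounds $\Ent(N+\bar U\mid G)$, and neither adding $\bar U$ nor rounding depends on $\lambda$. Hence, over any family of networks with common constants, the Le Cam distance between observing $N$ and observing $G$ is at most $C\sqrt{(1+A)n/\Delta}$.
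\end{remark}

\subsection{Application to Hawkes networks}
\label{sec:Hawkes}

\subsubsection{Overview of our results}

Consider the network \eqref{eq:Hawkes}, with measurable baselines $\nu_k$ and $\Lambda$-Lipschitz functions $\phi_k:\real\to[m,M]$. Put
$$\kappa=\frac{\Lambda^2}m\max_j\sum_k\int_0^\infty h_{kj}(r)^2\,dr.$$
Let $a$ be either of the two functions
\begin{equation}
\label{eq:a}
\Lambda\big\|(|h_{kj}(r)|)_{k,j}\big\|_{\op}\qquad\text{or}\qquad\Lambda\big\|(h_{kj}(r))_{k,j}\big\|_{\op}+\frac{\Lambda'}2\big\|(h_{kj}(r)^2)_{k,j}\big\|_{\op},
\end{equation}
where the second choice is allowed when the $\phi_k'$ are $\Lambda'$-Lipschitz. Our condition is
\begin{equation}
\label{eq:cond}
e^{\kappa/2}\int_0^\infty e^{\gamma r}a(r)\,dr\le\rho<1.
\end{equation}
Under \eqref{eq:cond}, Theorem \ref{th:Hawkes} treats compactly supported kernels and, up to a logarithm, kernels with unbounded support. Corollary \ref{co:compound} treats compound networks, and Proposition \ref{prop:opt} shows that the rates are optimal. Here are two examples, in which $h_0$ is bounded and decays exponentially.
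\begin{enumerate}
\item \emph{Random signed weights.} Let $h_{kj}=\sigma\,\epsilon_{kj}\,d^{-1/2}h_0$, with independent symmetric signs $\epsilon_{kj}$ that are drawn once and for all, and let the $\phi_k'$ be Lipschitz. With probability tending to one, $\|(\epsilon_{kj})\|_{\op}\le c\sqrt d$ for a numerical constant $c$ \cite[Theorem 4.4.5]{Vershynin}. We may then use $c\Lambda\sigma|h_0|+\frac12\Lambda'\sigma^2h_0^2$ as an upper bound for $a$, and $\kappa=\Lambda^2\sigma^2m^{-1}\int h_0^2$. So \eqref{eq:cond} holds for $0<\sigma\le\sigma_0$, with $\sigma_0$ independent of $d$. The spectral radius in \eqref{eq:BM} equals $\Lambda\sigma\|h_0\|_1\sqrt d$.
\item \emph{Many weak links.} Let $h_{kj}=W_{kj}h_0$, where $W$ is doubly stochastic. Then $a=\Lambda|h_0|$ and $\kappa=O(\max W_{kj})$. So \eqref{eq:cond} follows from the classical condition $\Lambda\|h_0\|_1<1$ once $\max W_{kj}$ is small enough.
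\end{enumerate}

\subsubsection{Quantitative limit theorems for Hawkes networks}

\begin{theorem}
\label{th:Hawkes}
Assume \eqref{eq:cond} and use Notation \ref{not:cells}.
\begin{itemize}
\item[(i)] If the kernels vanish after time $A$ and $\Delta\ge16(1+A)^2$, all the conclusions of Theorem \ref{th:main} hold.
\item[(ii)] For kernels with arbitrary support, let $\mathsf L=\log(e+dT)$. There is $C_0=C_0(m,M,\rho,\gamma)$ such that, if $\Delta\ge C_0\mathsf L^2$, then for a suitable coupling
$$d_{TV}(N,[G])\le C\sqrt{\frac{n\,\mathsf L}\Delta},\qquad\E\big[(\theta\cdot(N-G))^2\big]\le C\,\mathsf L\,|\theta|^2\quad\text{for all }\theta.$$
\end{itemize}
\end{theorem}

\begin{proof}
(i) We have $D_{(t,j)}\lambda_{(s,k)}=\phi_k(X_k+h_{kj}(s-t))-\phi_k(X_k)$, where $X_k$ does not depend on $j$. This entry is at most $\Lambda|h_{kj}(s-t)|$ in absolute value, which justifies $\kappa$ and the first choice in \eqref{eq:a}. In the smooth case it equals $\phi_k'(X_k)h_{kj}(s-t)$, up to an error of at most $\frac12\Lambda'h_{kj}(s-t)^2$. Multiplying the rows by $\phi_k'(X_k)$ increases the operator norm by a factor of at most $\Lambda$, which justifies the second choice. Thus Assumptions \ref{ass:memory} and \ref{ass:op} hold.

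(ii) Let $\Theta=e+dT$ and $A=20\mathsf L/\gamma$. We mark with a prime the objects attached to the kernels $h_{kj}\1_{[0,A]}$. Part (i) applies to them when $C_0$ is large.

Build both networks by thinning the same Poisson process, of rate $M$ on each node. Until they first differ, their intensities differ only through Poisson points older than $A$. Since $\Lambda|h_{kj}|\le a$,
$$\P(N\ne N')\le MT\sum_{k,j}\int_A^\infty\Lambda|h_{kj}(r)|\,dr\le MTd^2e^{-\gamma A}\le C\Theta^{-18}.$$
Both $|N|$ and $|N'|$ are bounded by a Poisson variable with mean $MdT$. By H\"older's inequality, $\|N-N'\|_2\le C\Theta^{-3}$. Hence $|\mu-\mu'|\le C\Theta^{-3}$, and $\|\Sigma-\Sigma'\|\le C\Theta^{-2}$ in Hilbert-Schmidt norm.

As $\Sigma'\ge C^{-1}\Delta I$, the formula for the relative entropy of Gaussian laws and Pinsker's inequality give $d_{TV}(G,G')\le C\Theta^{-2}$, provided $C_0$ is large. Also $\|\Sigma^{1/2}-\Sigma'^{1/2}\|_{\op}\le\|\Sigma-\Sigma'\|_{\op}^{1/2}\le C$, so $G$ and $G'$ can be coupled with an error that is bounded in every direction. Both claims now follow from the triangle inequality and gluing.
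\end{proof}

\noindent
We next attach to the points i.i.d.\ real marks, independent of $H$, as in the compound model of \cite{HHKR}. Let $X_\alpha$ be the sum of the marks in the cell $\alpha$.

\begin{corollary}
\label{co:compound}
In the setting of Theorem \ref{th:main}, assume that the marks have a finite fourth moment. Then $X$ can be coupled with a Gaussian vector $G^X$, with the same mean and covariance, so that
$$\E\big[(\theta\cdot(X-G^X))^2\big]\le C'(1+A)|\theta|^2\quad\text{for all }\theta,$$
where $C'$ depends only on $m,M,\rho,\gamma$ and the law of the marks.
\end{corollary}

\begin{proof}
Let $y_1$ and $y_2^2$ be the mean and the variance of a mark. By Rio's theorem \cite{Rio}, the $2$-Wasserstein distance between a sum of $k$ marks and $\mathcal N(ky_1,ky_2^2)$ is bounded uniformly in $k$. Given the pair $(N,G)$ of Theorem \ref{th:main}(ii), use this coupling independently in each cell. This gives
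$$X_\alpha=y_1N_\alpha+y_2\sqrt{N_\alpha}\,Z_\alpha+r_\alpha,$$
where $Z$ is standard Gaussian and independent of $(N,G)$, and the $r_\alpha$ are orthogonal with bounded second moments. Set $G^X_\alpha=y_1G_\alpha+y_2\sqrt{\mu_\alpha}Z_\alpha$. This vector has the required law. The variables $(\sqrt{N_\alpha}-\sqrt{\mu_\alpha})Z_\alpha$ are orthogonal, and their second moments are at most $\Sigma_{\alpha\alpha}/\mu_\alpha\le C$.
\end{proof}

\subsubsection{Optimality of the rates}

\begin{prop}
\label{prop:opt}
\begin{itemize}
\item[(i)] For every network in Theorem \ref{th:main}, every coupling satisfies $\E(N_\alpha-G_\alpha)^2\ge C^{-1}$ for all $\alpha$. The Kolmogorov distance between $N_\alpha$ and $G_\alpha$ is at least $C^{-1}\Delta^{-1/2}$.
\item[(ii)] There is a numerical constant $c>0$ such that, for $\lambda\equiv1$, all $n$ and all large integers $\Delta$,
$$\Ent(N\mid[G])\ge c\,n/\Delta,\qquad d_{TV}(N,[G])\ge1-e^{-cn/\Delta}.$$
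\end{itemize}
\end{prop}

\begin{proof}
(i) A Gaussian variable with variance at least $C^{-1}$ stays at a positive mean square distance from $\mathbb Z$, uniformly in its parameters. By Chebyshev's inequality, $N_\alpha$ has an atom of mass at least $C^{-1}\Delta^{-1/2}$, whereas $G_\alpha$ has none.

(ii) Let $\eps=\Delta^{-1/2}$. By symmetry, $\E\sin(\eps([G_\alpha]-\Delta))=0$, while
$$\E\sin(\eps(N_\alpha-\Delta))=e^{\Delta(\cos\eps-1)}\sin\big(\Delta(\sin\eps-\eps)\big)\sim-\frac{e^{-1/2}}{6\sqrt\Delta}.$$
So the total variation distance between $N_\alpha$ and $[G_\alpha]$ is at least of order $\Delta^{-1/2}$. Their relative entropy is then at least $c/\Delta$, and their Hellinger affinity is at most $1-c/\Delta$. Over independent cells, entropies add and affinities multiply. Finally, the total variation distance is at least one minus the affinity.
\end{proof}

\noindent
\textbf{Conclusion.} For the networks considered here, Gaussian approximation holds in total variation throughout the optimal range $d=o(T)$, and in every single direction with no restriction on $d$. We do not claim that condition \eqref{eq:cond} is sharp. Because of the factor $e^{\kappa/2}$, it can be more restrictive than \eqref{eq:BM} for a network with a few strong links. Unbounded rates, and in particular linear networks, are not covered. We also do not know whether the logarithm in Theorem \ref{th:Hawkes}(ii) can be removed under the same assumptions.

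\section{Appendix}
\label{sec:app}

We keep the assumptions of Theorem \ref{th:main} and the notation of its proof.

\subsection{General estimates}

\begin{lemma}
\label{lem:mix}
Let $t\le r$. If $F\in L^2(\P)$ is $\F_t$-measurable and $V\in L^2(\P)$ is $\G_r$-measurable, then
$$|\Cov(F,V)|\le Ce^{-\gamma(r-t)}\|F\|_2\|V\|_2.$$
\end{lemma}

\begin{proof}
By density, we may assume that $V$ is a bounded function of the points with times at least $r$. Then $D_xV=0$ for $t_x<r$. Let $w$ be the process $(I-K)^{-1}w^F$, set to zero before time $r$. Since $w^F$ vanishes after time $t$, \eqref{eq:resolvent} and \eqref{eq:iso} give $\|w\|\le Ce^{-\gamma(r-t)}\|F\|_2$. By \eqref{eq:cov} and \eqref{eq:IBP}, $\Cov(F,V)=\E[V\delta((I-K)w)]$, and we conclude with \eqref{eq:iso}.
\end{proof}

\begin{lemma}
\label{lem:var}
Estimate \eqref{eq:var} holds for every interval $S\subset(0,\Delta]$.
\end{lemma}

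\begin{proof}
\textbf{Step 1: the size of $v$.} Extend $\hat\theta$ by zero to all times, and put
$$\beta(t)=M\iint|\hat\theta_{t-r+r'}|\,\Psi(dr)\Psi(dr').$$
For every $t$ we have $\sum_{b\in\mathbb Z}|\hat\theta_{t+b\Delta}|^2=|\theta|^2$. By Minkowski's inequality,
\begin{equation}
\label{eq:beta}
\sum_{b\in\mathbb Z}\beta(t+b\Delta)^2\le C|\theta|^2.
\end{equation}
For $r\in\mathbb Z$, let $v^{[r]}=(I-K)^{-1}(\lambda u\1_{\{t_x\ge r\}})$. By \eqref{eq:uv} and \eqref{eq:resolvent}, for almost every $t$,
\begin{equation}
\label{eq:vr}
\|v_t\|_2\le\beta(t),\qquad\|v^{[r]}_t\|_2\le\beta(t),\qquad\|v_t-v_t^{[r]}\|_2\le e^{-\gamma(t-r)}\beta(t)\quad\text{if }t\ge r.
\end{equation}

\noindent
\textbf{Step 2: decorrelation.} Consider the processes $w$ such that $w_t$ is $\G_{t-A}$-measurable for almost every $t$. They form a closed subspace of $\mathcal P$, which contains $\hat\theta$ and is preserved by $K^*$, thanks to \eqref{eq:Markov}. Hence $u$ and $\lambda u$ belong to it. Next, $K$ preserves the processes that vanish before time $r$ and are $\G_{r-A}$-measurable. So $v^{[r]}_t$ is $\G_{r-A}$-measurable for almost every $t$.

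Let $t'-t\ge A+2$ and $r=\lfloor(t+t'+A)/2\rfloor$. We apply Lemma \ref{lem:mix} to the coordinates of $v_t$ and $v^{[r]}_{t'}$, and we bound $v_{t'}-v^{[r]}_{t'}$ by \eqref{eq:vr}. For $|t'-t|<A+2$ we simply use the Cauchy-Schwarz inequality. Altogether, for almost all $(t,t')$,
$$\Big|\sum_j\Cov\big(v_{(t,j)},v_{(t',j)}\big)\Big|\le C\min\big(1,e^{-\gamma(|t'-t|-A)/2}\big)\,\beta(t)\beta(t').$$
We integrate over $(t_b+S)^2$, sum over $b$, and use \eqref{eq:beta}. This gives
$$\sum_\alpha\operatorname{Var}\Big(\int_{\alpha_S}v_x\,dx\Big)\le C|\theta|^2\iint_{S\times S}\min\big(1,e^{-\gamma(|t'-t|-A)/2}\big)\,dt\,dt'\le C(1+A)|S||\theta|^2.$$

\noindent
\textbf{Step 3: the martingale part.} By \eqref{eq:Fubini}, $\tau^S_\alpha=\int_{\alpha_S}v_xdx+\delta(K(v\1_{\alpha_S}))$. Finally,
$$\sum_\alpha\big\|\delta(K(v\1_{\alpha_S}))\big\|_2^2\le\frac1m\sum_\alpha\|v\1_{\alpha_S}\|^2\le\frac1m\sum_b\int_S\beta(t_b+t)^2\,dt\le C|S||\theta|^2.\qedhere$$
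\end{proof}

\subsection{Smoothing estimates}

Let $s\ge1$ and write $\|\chi\|_q^2=\int\chi^2/q$. By Jensen's inequality, $1/q(y)\le\int_0^1dr/g(y-r)$. A Gaussian integral then gives $\|g^{(k)}(\cdot-r)\|_q\le Cs^{-k/2}$ for $k\in\{0,1,2\}$ and $r\in[0,2]$. The error formula for the trapezoidal rule reads
$$\chi_0=q-g-\tfrac12\nabla^*g=-\frac12\int_0^1r(1-r)\,g''(\cdot-r)\,dr.$$
Consequently $\|q\|_q=1$, and
\begin{equation}
\label{eq:norms}
\|\nabla^*q\|_q\le\frac C{\sqrt s},\qquad\|g\|_q+\|\nabla^*g\|_q+\|\nabla^*\nabla^*g\|_q\le C,\qquad\|\chi_0\|_q+\|\nabla^*\chi_0\|_q\le\frac Cs.
\end{equation}

\begin{lemma}
\label{lem:smooth}
Let $Q$ be as in \eqref{eq:Q}, with $\|f(Y)\|_2\le1$. Let $c$ be square-integrable, and let $\|\chi\|_q$ and $\|\nabla^*\chi\|_q$ be finite.
\begin{itemize}
\item[(i)] $|Q(c,\chi)|\le\|\nabla^*\chi\|_q\,\|c\|_2$.
\item[(ii)] Let $0<\ell\le\Delta$. If $c_\alpha$ is $\F_{t_{b+1}-\ell}$-measurable for every cell $\alpha=(t_b,t_{b+1}]\times\{j\}$, then
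$$|Q(c,\chi)|\le C\ell^{-1/2}\big(\|\chi\|_q+\|\nabla^*\chi\|_q\big)\|c\|_2.$$
\item[(iii)] If $c$ is deterministic, then $|Q(c,\nabla^*g)|\le C|c|/\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For any bounded function $\psi$, a change of variable in $\eta_\alpha$ gives
\begin{equation}
\label{eq:shift}
\E\Big[c_\alpha\frac\chi q(\eta_\alpha)\,\nabla_\alpha\psi(Y)\Big]=\E\Big[c_\alpha\frac{\nabla^*\chi}q(\eta_\alpha)\,\psi(Y)\Big].
\end{equation}
The variables $(\nabla^*\chi/q)(\eta_\alpha)$ are centered, independent, and independent of $H$. So $\sum_\alpha c_\alpha(\nabla^*\chi/q)(\eta_\alpha)$ has $L^2$ norm $\|\nabla^*\chi\|_q\|c\|_2$. Take $\psi=f$ and use the Cauchy-Schwarz inequality.

(ii) Let $S=(\Delta-\ell,\Delta]$ and write $c=c\bar L^S+c(1-\bar L^S)$, with products taken coordinatewise. For fixed $\eta$, the process $w$ that equals $\ell^{-1}c_\alpha(\chi/q)(\eta_\alpha)$ on $\alpha_S$, and $0$ elsewhere, is predictable. Apply \eqref{eq:IBP} with $V=f(Y)$ and then integrate over $\eta$. We obtain
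$$|Q(c\bar L^S,\chi)|=\big|\E[f(Y)\,\delta((I-K)w)]\big|\le C\ell^{-1/2}\|\chi\|_q\|c\|_2.$$
By \eqref{eq:Fubini}, $c_\alpha(\bar L^S_\alpha-1)=\ell^{-1}\delta(K(c_\alpha\1_{\alpha_S}))$. Hence $\|c(1-\bar L^S)\|_2\le C\ell^{-1/2}\|c\|_2$, and part (i) bounds the remaining term.

(iii) Let $S=(0,\Delta/4]$. By \eqref{eq:shift} with $\psi=\nabla_\alpha f$,
$$Q(c,\nabla^*g)=\sum_\alpha c_\alpha\,\E\Big[\big(\bar L^S_\alpha+(1-\bar L^S_\alpha)\big)\frac gq(\eta_\alpha)\,\nabla_\alpha\nabla_\alpha f(Y)\Big].$$
We apply \eqref{eq:xi}, for fixed $\eta$, to the first part, and \eqref{eq:shift} to the second. This gives
$$Q(c,\nabla^*g)=Q(c\,\xi^S,g)+Q\big(c(1-\bar L^S),\nabla^*g\big).$$
Since $A\le\Delta/4$, both $\xi^S_\alpha$ and $\bar L^S_\alpha$ are known at the middle of the cell $\alpha$. By \eqref{eq:xi}, both random vectors on the right have norm at most $C|c|\Delta^{-1/2}$. We conclude with \eqref{eq:norms} and part (ii) for $\ell=\Delta/2$.
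\end{proof}

\begin{lemma}
\label{lem:Fisher}
For $0<s\le1$, we have $\|\zeta_s\|_2^2\le Cn/(\Delta\sqrt s)$.
\end{lemma}

\begin{proof}
Fix a cell $\alpha$ and take $S=(0,\Delta]$. For $z\in\mathbb Z^n$, let $\pi(z)=\P(N=z)$ and $\tilde\pi(z)=\E[\bar L^S_\alpha\1_{N=z}]$. Identity \eqref{eq:xi} with $f=\1_{\{z\}}$ gives $\tilde\pi(z-e_\alpha)=\E[(\bar L^S_\alpha+\xi^S_\alpha)\1_{N=z}]$. Using $|\sqrt r-1|\le|r-1|$ and Jensen's inequality, we get
$$\big\|\sqrt{\tilde\pi}-\sqrt\pi\big\|_{\ell^2}\le\|\bar L^S_\alpha-1\|_2,\qquad\big\|\sqrt{\tilde\pi(\cdot-e_\alpha)}-\sqrt\pi\big\|_{\ell^2}\le\|\bar L^S_\alpha+\xi^S_\alpha-1\|_2.$$
By the triangle inequality and \eqref{eq:xi},
\begin{equation}
\label{eq:Hell}
\sum_z\big(\sqrt{\pi(z)}-\sqrt{\pi(z-e_\alpha)}\big)^2\le C/\Delta.
\end{equation}
The density $P$ of $N+\eta$ is a translate of $p_s$. Put $\Pi(y)=\prod_{\alpha'\ne\alpha}q(y_{\alpha'})$. Since $q'=g-g(\cdot-1)$,
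$$\partial_\alpha P(y)=\sum_z\big(\pi(z)-\pi(z-e_\alpha)\big)\,g(y_\alpha-z_\alpha)\,\Pi(y-z).$$
Let $\underline q=\min(q,q(\cdot+1))$. Then
$$\sum_z\big(\sqrt{\pi(z)}+\sqrt{\pi(z-e_\alpha)}\big)^2\,\underline q(y_\alpha-z_\alpha)\,\Pi(y-z)\le4P(y).$$
The Cauchy-Schwarz inequality and \eqref{eq:Hell} therefore give
$$\int\frac{(\partial_\alpha P)^2}P\le\frac C\Delta\int\frac{g^2}{\underline q}.$$
Finally, $\underline q(r)=\int_{|r|}^{|r|+1}g\ge\sqrt s\,g(|r|+\sqrt s)$ for $s\le1$, so that $\int g^2/\underline q\le2e/\sqrt s$. Summing over $\alpha$ proves the lemma.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed. Birkh\"auser, 2008.
\bibitem{Bacry} E. Bacry, S. Delattre, M. Hoffmann and J.-F. Muzy. Some limit theorems for Hawkes processes and application to financial statistics. \emph{Stochastic Process. Appl.} 123, 2013.
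\bibitem{BLX} A. D. Barbour, M. J. Luczak and A. Xia. Multivariate approximation in total variation, II: discrete normal approximation. \emph{Ann. Probab.} 46, 2018.
\bibitem{Bonis} T. Bonis. Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem. \emph{Probab. Theory Related Fields} 178, 2020.
\bibitem{Bremaud} P. Br\'emaud. \emph{Point Processes and Queues}. Springer, 1981.
\bibitem{BM} P. Br\'emaud and L. Massouli\'e. Stability of nonlinear Hawkes processes. \emph{Ann. Probab.} 24, 1996.
\bibitem{CGS} L. H. Y. Chen, L. Goldstein and Q.-M. Shao. \emph{Normal Approximation by Stein's Method}. Springer, 2011.
\bibitem{ChengWang} Z. Cheng and H. Wang. Functional central limit theorems for multivariate nonlinear Hawkes processes. arXiv:2612.27784.
\bibitem{CFP} T. A. Courtade, M. Fathi and A. Pananjady. Existence of Stein kernels under a spectral gap, and discrepancy bounds. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 55, 2019.
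\bibitem{CMR} L. Coutin, B. Massat and A. R\'eveillac. Normal approximation of functionals of point processes: application to Hawkes processes. arXiv:2407.19806.
\bibitem{DFH} S. Delattre, N. Fournier and M. Hoffmann. Hawkes processes on large networks. \emph{Ann. Appl. Probab.} 26, 2016.
\bibitem{DWX} C.-S. Deng, L. Wang and L. Xu. Quantitative bounds for high dimensional entropic CLT. arXiv:2604.05861.
\bibitem{FPT} I. Flint, N. Privault and G. L. Torrisi. Functional inequalities for marked point processes. \emph{Electron. J. Probab.} 24, 2019.
\bibitem{Hawkes} A. G. Hawkes. Spectra of some self-exciting and mutually exciting point processes. \emph{Biometrika} 58, 1971.
\bibitem{HS} B. Helffer and J. Sj\"ostrand. On the correlation for Kac-like models in the convex case. \emph{J. Stat. Phys.} 74, 1994.
\bibitem{HHKR} C. Hillairet, L. Huang, M. Khabou and A. R\'eveillac. The Malliavin-Stein method for Hawkes functionals. \emph{ALEA} 19, 2022. arXiv:2104.01583.
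\bibitem{Khabou} M. Khabou. Malliavin-Stein method for the multivariate compound Hawkes process. arXiv:2109.07749.
\bibitem{KPR} M. Khabou, N. Privault and A. R\'eveillac. Normal approximation of compound Hawkes functionals. \emph{J. Theoret. Probab.} 37, 2024.
\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{LNP} M. Ledoux, I. Nourdin and G. Peccati. Stein's method, logarithmic Sobolev and transport inequalities. \emph{Geom. Funct. Anal.} 25, 2015.
\bibitem{Massat} B. Massat. Limit theorems for non linear (compound marked) Hawkes processes. arXiv:2601.18236.
\bibitem{NP} I. Nourdin and G. Peccati. Stein's method on Wiener chaos. \emph{Probab. Theory Related Fields} 145, 2009.
\bibitem{OV} F. Otto and C. Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.} 173, 2000.
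\bibitem{PSTU} G. Peccati, J. L. Sol\'e, M. S. Taqqu and F. Utzet. Stein's method and normal approximation of Poisson functionals. \emph{Ann. Probab.} 38, 2010.
\bibitem{Rio} E. Rio. Upper bounds for minimal distances in the central limit theorem. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 45, 2009.
\bibitem{SCS} H. Sompolinsky, A. Crisanti and H. J. Sommers. Chaos in random neural networks. \emph{Phys. Rev. Lett.} 61, 1988.
\bibitem{Torrisi} G. L. Torrisi. Gaussian approximation of nonlinear Hawkes processes. \emph{Ann. Appl. Probab.} 26, 2016.
\bibitem{Vershynin} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\end{thebibliography}

\end{document}
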